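# An elementary proof of the central limit theorem for commuting endomorphisms of compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen and Conze proved a central limit theorem along Følner sequences for totally ergodic $\mathbb N^d$-actions by endomorphisms of a compact connected abelian group. Their proof uses mixing of all orders, which rests on the $S$-unit theorem and hence on the $p$-adic subspace theorem. We give a short proof that uses none of these results and no Diophantine approximation. It also shows that connectedness is unnecessary.

## 1. The theorem

Let $G$ be a compact abelian group with Haar probability measure, and let $T_1,\dots,T_d$ be commuting continuous surjective endomorphisms of $G$. We write the dual group $M$ additively and denote by $e_\lambda$ the character corresponding to $\lambda\in M$. Put $T^\ell=T_1^{\ell_1}\cdots T_d^{\ell_d}$, and define the dual action by $e_\lambda\circ T^\ell=e_{A^\ell\lambda}$. The action is *totally ergodic* if $A^\ell\lambda\ne A^k\lambda$ whenever $\lambda\neq0$ and $\ell\ne k$.

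The $A_i$ are injective, so $M$ embeds in $M[A_1^{-1},\dots,A_d^{-1}]$. Passing to the dual of this group, the natural extension, changes no distribution. We may therefore assume that the $T_i$ are invertible. Total ergodicity then says that

$$\mathbb Z^d\text{ acts freely on }M\setminus\{0\}.$$

A sequence of functions $R_n:\mathbb Z^d\to[0,\infty)$ is *Følner* if $\|R_n\|_2=1$ and $\|R_n(\cdot+h)-R_n\|_2\to0$ for every $h\in\mathbb Z^d$. The basic example is $R_n=|D_n|^{-1/2}1_{D_n}$ for a Følner sequence of sets $D_n$. With $O$ running over the orbits in $M\setminus\{0\}$, put

$$\|f\|_*=\Big(\sum_O\Big(\sum_{\lambda\in O}|\hat f(\lambda)|\Big)^2\Big)^{1/2}\le\sum_\lambda|\hat f(\lambda)|.$$

**Theorem.** *Suppose that the action is totally ergodic and $(R_n)$ is Følner. Let $f\in L^2(G)$ be real, with mean zero and $\|f\|_*<\infty$. Then*

$$Z_n(f):=\sum_\ell R_n(\ell)\,f\circ T^\ell\ \longrightarrow\ \mathcal N(0,\sigma^2(f))$$

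*in distribution, where $\mathcal N(0,0)=\delta_0$ and*

$$\sigma^2(f)=\sum_{h\in\mathbb Z^d}\langle f\circ T^h,f\rangle=\sum_O\Big|\sum_{\lambda\in O}\hat f(\lambda)\Big|^2 .$$

The first series converges absolutely, so $\sigma^2(f)$ is the value at $0$ of the continuous spectral density $\varphi_f$ of $f$.

### Previous results

The main theorem of Cohen and Conze [3, §2.3] is the case where $G$ is connected and $\sum|\hat f(\lambda)|<\infty$. The case $d=1$ is due to Leonov [11]. Fukuyama and Petit [9] treated coprime integers acting on the circle, and Levin [12] treated rectangles for actions on tori.

The proofs I know of the Cohen–Conze theorem in full generality [3, 4] estimate cumulants using the Schmidt–Ward theorem [15] on mixing of all orders. That theorem is deduced from Schlickewei's $S$-unit theorem [13], a consequence of the subspace theorem. The papers [9, 12] also use results on $S$-units. The general theorem of Björklund and Gorodnik [1] assumes exponential mixing of all orders. Martingale methods [16, 6] avoid Diophantine input but need commuting filtrations. They apply, for example, to completely commuting expanding toral endomorphisms.

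On disconnected groups, mixing of all orders can fail [10]. Cohen and Conze [5] proved central limit theorems for a particular family of such actions by analysing the corresponding equations in characteristic $p$.

### What is new

Sections 2–4 give a complete proof without multiple mixing, unit equations or cumulants. Its inputs are Hölder's inequality, the method of moments, and textbook algebra: Hilbert's basis theorem and the extension of valuations. The same proof covers every compact abelian group, which to my knowledge is new.

The moments of $Z_n(f)$ count vanishing sums of frequencies. We do not classify these sums. We use only that *the two largest terms of a vanishing sum have comparable size*, for each of $d$ independent absolute values. This reduces all moments to the $L^2$ norm of one quadratic expression. The main new step, Lemma 4, bounds that norm by passing from one absolute value to the next.

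Several ingredients have precedents. Lemma 2 is Chang's argument [2], with general absolute values in place of primes. The cutting of a quadratic expression into blocks in Lemma 4 is modelled on Volný's treatment of martingale fields [16]. Reduction to a prime ideal is standard in algebraic dynamics [14], and Einsiedler and Ward [8] used absolute values to constrain non-mixing sequences.

## 2. Logarithmic coordinates

A *frequency set* is a finite union $\Lambda$ of orbits in $M\setminus\{0\}$ with $\Lambda=-\Lambda$. A *relation of length $s$* is a tuple $(\lambda_1,\dots,\lambda_s)\in\Lambda^s$ with sum $0$. Constants $C$ may depend on the action, on $\Lambda$ and on the length of the relations considered. Boxes in $\mathbb R^d$ have sides parallel to the axes.

**Lemma 1.** *Let $\Lambda$ be a nonempty frequency set and let $r\ge2$. There are a nonempty frequency set $\Lambda'\subset\Lambda$ and an even map $w=(w_1,\dots,w_d):\Lambda'\to\mathbb R^d$ with the following properties. Write $\lambda\sim_i\nu$ if $\lambda,\nu\in\Lambda'$ and $|w_i(\lambda)-w_i(\nu)|\le1$.*

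*(a) If a relation of length at most $r$ has a term in $\Lambda'$, then for each $i$ there are $j\ne k$ with $\lambda_j\sim_i\lambda_k$.*

*(b) There is an invertible real matrix $W$ with $w(A^\ell\lambda)=w(\lambda)+W\ell$.*

*(c) If $B$ is a box with all sides at least $1$, then each orbit in $\Lambda'$ has between $C^{-1}\operatorname{vol}B$ and $C\operatorname{vol}B$ elements in $w^{-1}(B)$.*

For multiplication by $2$ and $3$ on the circle, one can take $\Lambda'=\Lambda$ and $w=\frac12(v_2,v_3)$, where $v_p$ is the $p$-adic valuation. In general we use the following classical fact, a form of the easy half of Dirichlet's unit theorem.

**Fact.** *Let $K$ be a finitely generated field and $\ell\mapsto\alpha^\ell$ an injective homomorphism $\mathbb Z^d\to K^\times$. Then $K$ has absolute values $|\cdot|_1,\dots,|\cdot|_d$ for which the linear forms $\ell\mapsto\log|\alpha^\ell|_i$ are independent over $\mathbb R$.*

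*Proof.* Every absolute value gives a linear form on $\mathbb R^d$. We must show that the common kernel of these forms is zero. The forms coming from discrete valuations are multiples of integral forms, so their common kernel $V$ is spanned by $\Gamma=V\cap\mathbb Z^d$.

Let $K_0$ be the prime field, and let $x=\alpha^\ell$ with $\ell\in\Gamma$. Every discrete valuation of $K_0(x)$ extends to a discrete valuation of the finitely generated extension $K$, and so vanishes at $x$. Hence $x$ is algebraic over $K_0$, and it is an algebraic integer if $K_0=\mathbb Q$. If $K_0$ is finite, then $x$ is a root of unity, so $\Gamma=0$ and we are done.

If $K_0=\mathbb Q$, the $\alpha^\ell$ with $\ell\in\Gamma$ are distinct integers of one number field $E$, whose complex embeddings all extend to $K$. Suppose that the resulting forms vanish on a line in $V$. Infinitely many points of $\Gamma$ lie within a bounded distance of this line. They give infinitely many integers of $E$ with uniformly bounded conjugates. This is impossible, since their minimal polynomials have bounded degree and bounded integer coefficients. ∎

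*Proof of Lemma 1.* Let the Noetherian ring $\mathcal R=\mathbb Z[x_1^{\pm1},\dots,x_d^{\pm1}]$ act on $M$ by $x_i\mapsto A_i$. The submodule $M_0$ generated by $\Lambda$ is finitely generated. Among the $u\in\mathcal R$ with $uM_0\neq0$, choose one for which $\mathfrak p=\operatorname{Ann}(uM_0)$ is maximal. This ideal is prime: if $yz\in\mathfrak p$ and $z\notin\mathfrak p$, then $y\in\operatorname{Ann}(zuM_0)=\mathfrak p$.

Let $K$ be the fraction field of $\mathcal R/\mathfrak p$, and let $\alpha^\ell$ be the image of $x^\ell$ in $K$. If $\alpha^\ell=1$, then $A^\ell$ fixes $uM_0$ pointwise, so $\ell=0$. Thus the Fact applies.

The module $uM_0$ is finitely generated and faithful over $\mathcal R/\mathfrak p$, so $uM_0\otimes K\ne0$. Composing $M_0\to uM_0\to uM_0\otimes K$ with a nonzero linear functional gives a nonzero additive map

$$\pi:M_0\to K,\qquad \pi(A^\ell\lambda)=\alpha^\ell\pi(\lambda).$$

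For a small $\varepsilon>0$, put

$$\Lambda'=\{\lambda\in\Lambda:\pi(\lambda)\ne0\},\qquad w_i(\lambda)=\varepsilon\log|\pi(\lambda)|_i .$$

Then (b) holds, so $w$ maps each orbit bijectively onto a translate of the lattice $W\mathbb Z^d$. For small $\varepsilon$ this lattice meets every open unit cube, which gives (c).

In the situation of (a), the nonzero $\pi(\lambda_j)$ have sum zero. So there are at least two of them, and the largest of their absolute values $|\pi(\lambda_j)|_i$ is at most $r$ times the second largest. This gives (a) once $\varepsilon\log r\le1$. ∎

## 3. Relations without cancelling pairs are negligible

A *weight* is an even, finitely supported function $a:\Lambda\to[0,\infty)$. Write $\|a\|$ for its $\ell^2$ norm and put $S(a)=\sum a(\lambda)e_\lambda$. This function is real, and $\int S(a)^s$ is the sum of $a(\lambda_1)\cdots a(\lambda_s)$ over all relations of length $s$. All such sums have nonnegative terms, so overcounting gives upper bounds.

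Given a weight $a$ on $\Lambda'$, a direction $i$ and a scale $t\ge1$, define the *slices*

$$a_k=a\,1_{\{kt\le w_i<(k+2)t\}}\qquad(k\in\mathbb Z).$$

They are weights, and $\sum_k\|a_k\|^2=2\|a\|^2$. Any two points $\lambda\sim_i\nu$ lie in a common slab $\{kt\le w_i<(k+2)t\}$.

**Lemma 2.** *For every even $p\geq 2$ and every weight $a$ on $\Lambda$, we have $\|S(a)\|_p\le C\|a\|$.*

*Proof.* By the triangle inequality we may assume that $\Lambda=O\cup(-O)$ for one orbit $O$. Apply Lemma 1 with $r=p$. Necessarily $\Lambda'=\Lambda$. Slice $a$ in any direction at scale $1$. By (a) and Hölder's inequality,

$$\|S(a)\|_p^p\le\binom p2\sum_k\int S(a_k)^2S(a)^{p-2}\le\binom p2\sum_k\|S(a_k)\|_p^2\,\|S(a)\|_p^{p-2}.$$

Hence $\|S(a)\|_p^2\le\binom p2\sum_k\|S(a_k)\|_p^2$.

Apply this successively in the directions $1,\dots,d$. By (c), each resulting piece $a'$ is supported on at most $C$ points, so $\|S(a')\|_p^2\le C\|a'\|^2$. Finally, $\sum\|a'\|^2=2^d\|a\|^2$. ∎

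Call a relation *reduced* if $\lambda_j+\lambda_k\neq0$ for all $j\ne k$. Let $N_s(a)$ be the sum of $a(\lambda_1)\cdots a(\lambda_s)$ over the reduced relations of length $s$.

**Proposition 3.** *Let $a_n$ be weights on $\Lambda$ with $\sup_n\|a_n\|<\infty$ and $\|a_n\circ A^h-a_n\|\to0$ for every $h$. Then $N_s(a_n)\to0$ for every $s\ge3$.*

To prove this, take $\Lambda'$ and $w$ from Lemma 1 with $r=\max(s,4)$. Define the real functions

$$Q_i(a)=\sum_{\lambda\sim_i\nu,\ \lambda+\nu\ne0}a(\lambda)a(\nu)\,e_{\lambda+\nu}.$$

Let $3\le m\le r$. By (a), the reduced relations of length $m$ with a term in $\Lambda'$ contribute at most $\binom m2\int Q_i(a)S(a)^{m-2}$ to $N_m(a)$. The Cauchy–Schwarz inequality and Lemma 2 therefore give, **for every direction $i$**,

$$N_m(a)\le N_m(a1_{\Lambda\setminus\Lambda'})+C\,\|Q_i(a)\|_2\,\|a\|^{m-2}.\tag{1}$$

Let $L\ge1$, and tile $\mathbb R^d$ by the boxes $\prod_i[k_iL_i,(k_i+1)L_i)$, $k\in\mathbb Z^d$, where

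$$L_1=\dots=L_{d-1}=L,\qquad L_d=L^d.$$

A *cell* is the set of elements of one orbit in $\Lambda'$ that $w$ maps into one of these boxes. The constants below do not depend on $L$.

**Lemma 4.** *If a weight $a$ on $\Lambda'$ is constant on each cell, then $\|Q_1(a)\|_2\le CL^{-1/2^d}\|a\|^2$.*

*Proof.* For fixed $\lambda$, the points $\nu\sim_i\lambda$ make up a proportion at most $C/L_i$ of any cell, by (c). So every weight that is constant on cells satisfies

$$P_i(a):=\sum_{\lambda\sim_i\nu}a(\lambda)^2a(\nu)^2\le\frac C{L_i}\|a\|^4.\tag{2}$$

Let $\mathcal A_i$ be the set of weights on $\Lambda'$ that are constant on cells and on whose support each of $w_1,\dots,w_{i-1}$ varies by at most $2L$. Let $\eta_i$ be the supremum of $\|Q_i(a)\|_2/\|a\|^2$ over nonzero $a\in\mathcal A_i$. We show that

$$\eta_d\le CL^{-1/2},\qquad \eta_i\le C\,(L^{-1}+\eta_{i+1})^{1/2}\quad(i<d).\tag{3}$$

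These inequalities give $\eta_1\le CL^{-1/2^d}$, which is the lemma.

*The last direction.* Let $a\in\mathcal A_d$. Every pair $(\lambda,\nu)$ contributing to $Q_d(a)$ satisfies

$$w(\nu)-w(\lambda)\in[-2L,2L]^{d-1}\times[-1,1].$$

Fix a base point in each orbit, and write $(\lambda,\nu)=(A^\ell\lambda_0,A^\ell\nu_0)$ with $\lambda_0$ a base point. By (b) and (c), there are at most $CL^{d-1}$ possibilities for $(\lambda_0,\nu_0)$. For each of them and each $\psi\ne0$, the equation $A^\ell(\lambda_0+\nu_0)=\psi$ has at most one solution $\ell$, because the action is free.

Thus each Fourier coefficient of $Q_d(a)$ is a sum of at most $CL^{d-1}$ nonzero terms. Parseval's identity, Cauchy–Schwarz and (2) give

$$\|Q_d(a)\|_2^2\le CL^{d-1}P_d(a)\le CL^{-1}\|a\|^4 .$$

*From direction $i+1$ to direction $i$.* Let $a\in\mathcal A_i$ with $i<d$, and slice it in direction $i$ at scale $L$. Each slice $a_k$ belongs to $\mathcal A_{i+1}$.

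The integral $\int Q_i(a_k)^2$ is a sum over relations $(\lambda_1,\dots,\lambda_4)$ with $\lambda_1\sim_i\lambda_2$, $\lambda_3\sim_i\lambda_4$ and $\lambda_1+\lambda_2\ne0$. Such a relation is reduced unless $(\lambda_3,\lambda_4)$ equals $(-\lambda_1,-\lambda_2)$ or $(-\lambda_2,-\lambda_1)$. Using (2), and using (1) with $m=4$ **in direction $i+1$**, we obtain

$$\|Q_i(a_k)\|_2^2\le2P_i(a_k)+N_4(a_k)\le C\,(L^{-1}+\eta_{i+1})\|a_k\|^4 .$$

The Fourier coefficients of $Q_i(a)$ are nonnegative and are at most those of $\sum_kQ_i(a_k)$. Hence

$$\|Q_i(a)\|_2\le\sum_k\|Q_i(a_k)\|_2\le C\,(L^{-1}+\eta_{i+1})^{1/2}\|a\|^2 .$$

This proves (3). ∎

*Proof of Proposition 3.* We induct on the number of orbits in $\Lambda$, the empty case being trivial. We may assume that $\|a_n\|\le1$. By induction, $N_s(a_n1_{\Lambda\setminus\Lambda'})\to0$. By (1), it remains to show that $\|Q_1(a_n)\|_2\to0$.

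Fix $L$. For $\lambda\in\Lambda'$, let $\bar a_n(\lambda)$ be the maximum of $a_n$ on the cell of $\lambda$. This is a weight, since the negative of a cell is a cell. By (b), any two points of a cell are related by some $A^h$ with $h$ in a finite set $H_L$ that does not depend on the cell. So on $\Lambda'$,

$$a_n\le\bar a_n\le a_n+\sum_{h\in H_L}|a_n\circ A^h-a_n| .$$

It follows that $\limsup_n\|\bar a_n\|\le1$. By Lemma 4,

$$\limsup_n\|Q_1(a_n)\|_2\le\limsup_n\|Q_1(\bar a_n)\|_2\le CL^{-1/2^d}.$$

Now let $L\to\infty$. ∎

## 4. Proof of the Theorem

**The variance.** We have $\langle f\circ T^h,f\rangle=\sum_\lambda\hat f(\lambda)\overline{\hat f(A^h\lambda)}$. Since the action is free, $\sum_h|\langle f\circ T^h,f\rangle|\le\|f\|_*^2$, and the two formulas for $\sigma^2(f)$ agree. For finitely supported real $R$,

$$\Big\|\sum_\ell R(\ell)f\circ T^\ell\Big\|_2^2=\sum_h\langle R(\cdot+h),R\rangle\,\langle f\circ T^h,f\rangle\le\|R\|_2^2\,\|f\|_*^2 .\tag{4}$$

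By continuity, this extends to all real $R\in\ell^2$. Dominated convergence gives $\|Z_n(f)\|_2\to\sigma(f)$.

**Reduction to finite sums.** Truncating the Fourier series of $f$ gives real trigonometric polynomials $g$ of mean zero with $\|f-g\|_*$ arbitrarily small. By (4), both $\sup_n\|Z_n(f)-Z_n(g)\|_2$ and $|\sigma(f)-\sigma(g)|$ are at most $\|f-g\|_*$. Comparing characteristic functions, we see that it suffices to treat trigonometric polynomials $f$. Again by (4), we may change $R_n$ by $o(1)$ in $\ell^2$ so that it has finite support.

**The moments.** Let $\Lambda$ be the union of the orbits that meet the support of $\hat f$. Put

$$b_n(\lambda)=\sum_\ell R_n(\ell)\hat f(A^{-\ell}\lambda),\qquad a_n(\lambda)=\sum_\ell R_n(\ell)\,|\hat f(A^{-\ell}\lambda)| .$$

Then $Z_n(f)=\sum b_n(\lambda)e_\lambda$, and $a_n$ is a weight with $|b_n|\le a_n$. Young's inequality on each orbit gives

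$$\|a_n\|\le\|f\|_*,\qquad\|a_n\circ A^h-a_n\|\le\|f\|_*\,\|R_n(\cdot+h)-R_n\|_2\to0 .$$

So Proposition 3 applies. Also $\|a_n\|_\infty\to0$. Indeed, values at least $\delta>0$ along a subsequence would, by asymptotic invariance, force arbitrarily many values at least $\delta/2$, contradicting the bound on $\|a_n\|$.

The moment $\int Z_n(f)^r$ is the sum of $b_n(\lambda_1)\cdots b_n(\lambda_r)$ over all relations of length $r$. Delete cancelling pairs from a relation for as long as possible. What remains is either empty or a reduced relation of some length $s\ge3$. So the relations that cannot be split entirely into cancelling pairs contribute, in absolute value, at most

$$C\sum_{s=3}^rN_s(a_n)\,\|a_n\|^{r-s}\longrightarrow0 .$$

In particular, the odd moments tend to $0$.

Let $r$ be even. There are $(r-1)!!$ pairings of $\{1,\dots,r\}$. The relations that cancel along a given pairing contribute exactly

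$$\Big(\sum_\lambda b_n(\lambda)b_n(-\lambda)\Big)^{r/2}=\|Z_n(f)\|_2^r .$$

If a relation also cancels along a second pairing, then two pairs of the first have the form $(\lambda,-\lambda)$ and $(\nu,-\nu)$ with $\nu=\pm\lambda$. The error from counting such relations more than once is thus at most $C\|a_n\|_\infty^2\|a_n\|^{r-2}$, which tends to $0$. Hence

$$\int Z_n(f)^r\longrightarrow(r-1)!!\,\sigma(f)^r .$$

All moments converge to those of $\mathcal N(0,\sigma^2(f))$, and the Theorem follows. ∎

## 5. Complements

The proof is complete. This section derives the barycenter and toral versions in [3] from the Theorem and explains the role of the Følner condition.

### Barycenters

Let $d\ge2$ and $Pf=\sum_jp_j\,f\circ T_j$, where $p_j>0$ and $\sum p_j=1$. For $f$ as in the Theorem,

$$(4\pi n)^{(d-1)/4}(p_1\cdots p_d)^{1/4}\,P^nf\longrightarrow\mathcal N\Big(0,\int_0^1\varphi_f(u,\dots,u)\,du\Big).$$

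To see this, consider the totally ergodic $\mathbb Z^{d-1}$-action generated by the $T_jT_1^{-1}$, $j\geq 2$. Passing to this subaction does not increase $\|f\|_*$. The function $(P^nf)\circ T_1^{-n}$ is a sum for this action with coefficients $\kappa^{*n}$, where $\kappa$ gives mass $p_1$ to $0$ and masses $p_2,\dots,p_d$ to the basis vectors.

Since $|\hat\kappa|<1$ away from $0$, the probability densities $|\hat\kappa|^{2n}/\int|\hat\kappa|^{2n}$ converge weakly to $\delta_0$. By Parseval's identity, $\kappa^{*n}/\|\kappa^{*n}\|_2$ is therefore Følner. The Theorem applies, with variance

$$\sum_{h_1+\dots+h_d=0}\langle f\circ T^h,f\rangle=\int_0^1\varphi_f(u,\dots,u)\,du .$$

Finally, the covariance matrix of $\kappa$ has determinant $p_1\cdots p_d$. Laplace's method gives the normalization

$$\|\kappa^{*n}\|_2^2=\int|\hat\kappa|^{2n}\sim(4\pi n)^{-(d-1)/2}(p_1\cdots p_d)^{-1/2}.$$

### Logarithmic regularity on tori

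For $G=\mathbb T^\rho$, the condition $\|f\|_*<\infty$ holds whenever

$$\Big(\sum_{|k|>N}|\hat f(k)|^2\Big)^{1/2}=O\big((\log N)^{-\beta}\big)\tag{5}$$

with $\beta>d/2$.

We use the following estimate from [7, 12]: if $k$ and $A^\ell k$ are nonzero integer vectors of norm at most $N$, where $N\geq2$, then $|\ell|\le C\log N$. It also follows from the Fact. Take a maximal flag $(V_j)$ of invariant subspaces of $\mathbb Q^\rho$, and choose $j$ with $k\in V_j\setminus V_{j-1}$. The simple module $V_j/V_{j-1}$ can be identified with a number field in such a way that integer vectors map to algebraic integers. On it, $A^\ell$ acts by a scalar $\alpha^\ell$. This scalar differs from $1$ for $\ell\ne0$, because $A^\ell-I$ is invertible. The images of $k$ and $A^\ell k$ are nonzero algebraic integers with conjugates $O(N)$. By the product formula, their logarithmic absolute values at any fixed place are $O(\log N)$. The Fact now gives $|\ell|\le C\log N$.

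Let $f_j$ be the part of the Fourier series of $f$ with $2^j\le\log(2+|k|)<2^{j+1}$. Each orbit contains $O(2^{jd})$ frequencies of $f_j$. By Cauchy–Schwarz,

$$\|f_j\|_*\le C2^{jd/2}\|f_j\|_2=O\big(2^{j(d/2-\beta)}\big),$$

which is summable.

In [3], the toral theorem is stated under (5) with $\beta>1$. For $d\le2$, this is contained in the result just proved. For $d\ge3$, that exponent needs correcting, because the variance can be infinite when $\beta=d/2$. For an action by automorphisms and a fixed $k\ne0$, take $\hat f(\pm A^\ell k)=(1+|\ell|)^{-d}$, with all other coefficients zero. Since $|A^\ell k|\le e^{C|\ell|}|k|$, condition (5) holds with $\beta=d/2$. However, the correlations of $f$ are nonnegative and have infinite sum.

### The Følner condition

On connected groups, [3, 4] also consider general summation sequences with no Følner property. I make no claim about those. For arbitrary compact abelian groups such an extension is false.

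For example, take Ledrappier's system $M=\mathbb F_2[t^{\pm1},(1+t)^{-1}]$, with $A_1,A_2$ the multiplications by $t$ and $1+t$. Let $f=e_1$ and $D_n=\{(2^k,0),(0,2^k):1\le k\le n\}$. Then

$$\sum_{\ell\in D_n}f\circ T^\ell=(1+e_1)\sum_{k=1}^ne_{t^{2^k}} .$$

The characters on the right are independent random signs. After division by $|D_n|^{1/2}$, the limit law is $\frac12\delta_0+\frac12\mathcal N(0,2)$. Along Følner sequences, the Theorem gives a normal limit for this same system, although it is not mixing of all orders.
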